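\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lmm}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Hy}[Th]{Hypothesis}
\newtheorem{Defn}[Th]{Definition}
\newcommand{\cL}{{\cal L}}
\newcommand{\R}{\mathbb{R}}

\title{Time Homogeneous Drift or Killing to Meet a Given Marginal in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a starting point and a time $T>0$. It is shown that every probability law on $\R^d$ with a locally bounded log-density is the law of $X_T$ for a non-explosive diffusion with generator $\Delta-\nabla V\cdot\nabla$, where the potential $V$ is locally bounded and does not depend on time. No moment or tail condition is imposed, the condition on the density is necessary, and $\R^d$ may be replaced by any complete connected Riemannian manifold.

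Secondly, for a class of symmetric processes which includes absorbed and reflected Brownian motion in a smooth bounded domain, the laws which a bounded killing field can produce at time $T$ are exactly those which a bounded killing field can make quasi-stationary. This settles global existence for the inverse potential problem for the heat equation with final data, for non-negative initial data and homogeneous boundary conditions.

Both results rest on a sharp inequality, valid for every positivity preserving self-adjoint contraction semigroup: if $h\geq 0$ and $h_t=e^{tA}h$, then
\[ \int h_t^2\exp\{\pm 2t\,\partial_t\log h_t\}\,d\pi\leq\int h^2\,d\pi. \]
\end{abstract}

\section{Introduction}

\subsection{Results and Method of Proof}

Let $\nu$ be an initial law, $\mu$ a target law and $T>0$ a deterministic time. Noble~\cite{N2} takes a drift and a killing field on the line as given and finds a clock under which the process, conditioned on survival, has law $\mu$ at time $T$. Here the diffusion coefficient is given and may not be altered, the dimension is arbitrary, and the unknown is either the drift or the killing field. There is one hypothesis for each problem.

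\begin{Hy}[Hypothesis when the drift is unknown]\label{hyd}
$M$ is a connected, complete, smooth Riemannian manifold without boundary, of dimension $d\geq1$, with volume measure $dx$. The probability measures $\mu,\nu$ and the given Borel killing field $k$ satisfy:
\begin{enumerate}
\item $\mu=e^{-U}dx$, where $U$ is locally bounded.
\item $0\leq k\leq\kappa$ for a constant $\kappa\in[0,\infty)$.
\item There are a compact set $K_0$ and a constant $\theta<e^{-\kappa T}$ such that $\nu\leq\theta\mu$ on $M\setminus K_0$.
\end{enumerate}
\end{Hy}

\begin{Hy}[Hypothesis when the killing field is unknown]\label{hyk}
$E$ is a locally compact separable metric space, $m$ is a Radon measure on $E$, and $X$ is an $m$-symmetric Hunt process, possibly with finite lifetime, with generator $\cL$ in $L^2(m)$. It has transition densities $p_t$, and there are a strictly positive $\chi\in L^2(m)$ and positive constants $C$, $N$, $c_t$ such that
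\begin{equation}\label{eqiu}
c_t\,\chi(x)\chi(y)\leq p_t(x,y)\leq C(1+t^{-N})\,\chi(x)\chi(y)\qquad t>0,\quad x,y\in E.
\end{equation}
\end{Hy}

\noindent Under Hypothesis~\ref{hyd}, Theorem~\ref{thdrift} gives a potential $V$ such that the process with generator $\Delta-\nabla V\cdot\nabla-k$ does not explode and satisfies
\begin{equation}\label{eqgoal}
\mathbb{P}_\nu(X_T\in B\mid X\mbox{ is alive at time }T)=\mu(B)\qquad\mbox{for all Borel sets } B.
\end{equation}
In particular, for every smooth positive probability density on $\R^d$, every $x_0$ and every $T>0$, there is a smooth $V$ such that the solution of
\begin{equation}\label{eqsde}
dX_t=-\nabla V(X_t)\,dt+\sqrt2\,dW_t,\qquad X_0=x_0
\end{equation}
has exactly that density at time $T$.

Under Hypothesis~\ref{hyk}, Theorem~\ref{thkill} shows that a bounded killing field achieving~\eqref{eqgoal} exists if and only if $\mu$ has a positive density $f$ for which $\cL f/f$ is bounded. The criterion involves neither $\nu$ nor $T$.

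The two theorems say the same thing: \emph{a law which can be made stationary, conditionally on survival, can also be met exactly at any prescribed time.} Noble~\cite{N2} closes by asking whether this is so when the unknown is the clock. It is established here when the unknown is either of the other two coefficients.

\paragraph{Remarks on the Hypotheses}
\begin{enumerate}
\item Part 1 of Hypothesis~\ref{hyd} is necessary for a locally bounded $V$ to exist. Part 3 holds whenever $\nu$ has compact support, so it is no restriction if the process starts from a point or if $M$ is compact.
\item A smooth positive definite diffusion matrix $a(x)$ on $\R^d$ with $|a(x)|\leq C(1+|x|^2)$ is covered by taking $a^{-1}$ as the metric.
\item Hypothesis~\ref{hyk} holds with $\chi=1$ for finite irreducible reversible chains, for Brownian motion on a compact connected manifold and for reflected Brownian motion in a smooth bounded domain. For Brownian motion absorbed at the boundary of such a domain, it holds with $\chi$ the distance to the boundary~\cite{DS},~\cite[Chapter 4]{Da}. For an absorbed rotationally symmetric stable process it holds with a power of that distance~\cite{CKS}.
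\item Some condition such as~\eqref{eqiu} is needed. For $\cL=d^2/dx^2$ on $\R$, the density $f$ proportional to $e^{-\sqrt{1+x^2}}$ has $\cL f/f$ bounded, but a killed Brownian motion started from a point has at most Gaussian tails.
\end{enumerate}

\noindent The argument has four steps.
\begin{enumerate}
\item Each problem is written as a fixed point problem for a compact map. By the Leray--Schauder theorem, it is enough to bound all solutions a priori.
\item At time $T$, the forward equation expresses the unknown coefficient through $\mu$ and one unobserved function, the time derivative of the log-density. Theorem~\ref{thineq} bounds exponential moments of this function. The bound is free of dimension, curvature and ellipticity constants, so it applies while nothing is known about the coefficient.
\item The bound is used on $[T/2,T]$. By symmetry, its right hand side is the terminal density integrated against $\nu$. The estimate therefore closes.
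\item For the drift, the resulting bounds are local. A non-compact manifold can then be exhausted by compact pieces with no assumption on the tails of $\mu$.
\end{enumerate}

\subsection{Background}

On the line, a martingale gap diffusion with a given law was constructed for an independent exponential time by Cox, Hobson and Ob\l{}\'oj~\cite{CHO} (2011), and for a deterministic time by Ekstr\"om, Hobson, Janson and Tysk~\cite{EHJT} (2013) and by Noble~\cite{N1} (2013). Drift and killing were added in~\cite{N2} (2015). Klimmek~\cite{Kl} (2012) describes the one-dimensional diffusions which have a given law at an exponential time. These constructions all choose the diffusion coefficient, as does the elementary solution $X_t=F(W_t)$ noted in~\cite{EHJT}. The present article follows~\cite{EHJT,N1,N2} in obtaining existence from a topological argument; the estimates are different.

With the diffusion coefficient fixed, the classical way to meet a marginal is the Schr\"odinger bridge; see F\"ollmer~\cite{Fo} (1988) and Dai Pra~\cite{DP} (1991). Its drift depends on time. In the absence of noise, De Nitti and Fern\'andez-Real~\cite{DF} (2024) transport one density to another by a time independent vector field, which in general is not continuous. The author knows of no earlier general existence theorem for a time independent drift with prescribed noise, even when $d=1$.

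Finding the killing field is the inverse potential problem with final overdetermination, studied by Rundell~\cite{Ru} (1987) and Isakov~\cite{Is} (1991). Isakov's global uniqueness theorem requires boundary data which are monotone in time. Existence was proved for short times by Choulli~\cite{Ch} (1994), and near the zero potential by Choulli and Yamamoto~\cite{CY} (1997), in each case under further conditions on the data. A recent account is in~\cite[Section 1.1]{LL}. The author knows of no earlier description of the whole set of final states.

Theorem~\ref{thineq} may be compared with the pointwise bound on $\partial_t\log h_t$ of Li and Yau~\cite{LY} (1986), which needs a curvature bound. It was suggested by results in stochastic thermodynamics which bound the second moment of $\partial_t\log h_t$ by the entropy production; see Dechant and Sasa~\cite{DeS} (2020) and Nishiyama and Hasegawa~\cite{NH} (2025). Those results are not used below.

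\subsection{Motivation}

The diffusion coefficient is often not available for calibration. An equivalent change of measure in a financial model alters the drift and the default intensity, but not the volatility. In a physical system the noise is set by the temperature, while a static force field or absorption rate can be chosen.

Equation~\eqref{eqsde} is also used as a sampler. The usual choice $V=U$ gives $\mu$ only in the limit $t\to\infty$. In the `short run' method of Nijkamp, Hill, Zhu and Wu~\cite{NHZW}, analysed in~\cite{ACDS}, the potential is trained so that the dynamics reproduce the data after a fixed finite time. Under Hypothesis~\ref{hyd}, Theorem~\ref{thdrift} shows that in continuous time this problem has an exact solution, however short the run and however slowly the equilibrium dynamics mix.

\section{Definitions, Generators and Standard Estimates}\label{secdef}

For a process $X$ with generator $\cL$ and a bounded Borel function $k$, the semigroup generated by $\cL-k$ is
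\[ P_t^ku(x)=\mathbb{E}_x\left[e^{-\int_0^tk(X_r)dr}u(X_t)\right], \]
where $u=0$ at the cemetery.

\begin{Defn}
The generator $\cL-k$ \emph{meets $\mu$ from $\nu$} at time $T$ if $\nu P_T^k=\alpha\mu$ for some $\alpha>0$. The law $\mu$ is \emph{quasi-stationary} for $\cL-k$ if $\cL-k$ meets $\mu$ from $\mu$ at every time.
\end{Defn}

\noindent For $k\geq0$, the first property is~\eqref{eqgoal}. Neither is affected by adding a constant to $k$.

A \emph{compact piece} of $M$ is the closure of a relatively compact, connected open set with smooth, possibly empty, boundary. Let $\Omega$ be either $M$ or a compact piece, let $V$ be locally bounded on $\Omega$ and set $\pi=e^{-V}dx$. Let $H^1(\pi)$ be the space of $u\in L^2(\pi)$ with weak gradient in $L^2(\pi)$. Lipschitz functions with compact support in $\Omega$ are dense in $H^1(\pi)$. For $\Omega=M$, this follows by multiplying by compactly supported cut-offs with uniformly small gradient, which exist by completeness, and then mollifying.

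The Dirichlet form $\int|\nabla u|^2d\pi$ on $H^1(\pi)$ has generator
\[ \cL_Vu=e^V\mathrm{div}(e^{-V}\nabla u), \]
which is the meaning given to $\Delta-\nabla V\cdot\nabla$ when $V$ is not smooth. On a compact piece, the diffusion is reflected at the boundary. On $M$, it is the minimal diffusion, sent to the cemetery if it explodes. Write $P_t^{V,k}$ for the semigroup of $\cL_V-k$, where $0\leq k\leq\kappa$.

The following estimates of De Giorgi, Nash and Moser type will be used. In both, $K\subset O\subset\Omega$, where $K$ is compact and $O$ is connected, relatively open and relatively compact. Solutions are weak solutions, with the Neumann condition on $O\cap\partial\Omega$. Reflection reduces boundary points to interior points.

\paragraph{Parabolic estimates (Aronson and Serrin~\cite{AS})}
Let $\partial_tw=(\cL_V-k)w$ on $(0,\infty)\times O$ and $0<t_1<t_2$. A H\"older norm of $w$ on $[t_1,t_2]\times K$ is bounded by a constant times its $L^2$ norm on $(t_1/2,2t_2)\times O$. If $w\geq0$, then Harnack's inequality $\sup_Kw(t_1,\cdot)\leq C\inf_Kw(t_2,\cdot)$ holds. The constants and the exponent depend only on $K,O,t_1,t_2,\kappa$ and $\sup_O|V|$.

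Consequently $P_t^{V,k}$ has a symmetric, continuous, strictly positive kernel $p_t^{V,k}$ with respect to $\pi$, and the functions $p_t^{V,k}(x,\cdot)$, $x\in\Omega$, are bounded in a H\"older norm on $K$. On a compact piece, the kernel also has a positive lower bound depending only on $\Omega,t,\kappa$ and $\sup|V|$.

\paragraph{Elliptic estimates (\cite[Theorems 8.17, 8.18, 8.24]{GT})}
Let $\cL_Uv=av+G$ in $O$, with $|a|\leq a_0$, and write $\|G\|$ for the norm in $L^{d+1}(O)$. Then
\begin{align}
\sup_Kv&\leq C\left(\|v^+\|_{L^2(O)}+\|G\|\right),\label{eqe1}\\
\sup_Kv&\leq C\left(\inf_Kv+\|G\|\right)\qquad\mbox{if } v\geq0 \mbox{ in } O,\label{eqe2}\\
\|v\|_{C^\gamma(K)}&\leq C\left(\sup_O|v|+\|G\|\right),\label{eqe3}
\end{align}
where $C$ and $\gamma>0$ depend only on $K,O,a_0$ and $\sup_O|U|$.

\begin{Lmm}[Continuation]\label{lmmls}
Let ${\cal B}$ be a Banach space and let $\Phi:{\cal B}\times[0,1]\to{\cal B}$ be continuous and map bounded sets to relatively compact sets. Suppose that $\|\Phi(v,0)\|\leq\|v\|$ for all $v$, and that $\{v: v=\Phi(v,s)\mbox{ for some }s\}$ is bounded. Then $\Phi(\cdot,1)$ has a fixed point.
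\end{Lmm}

\paragraph{Proof}
The Leray--Schauder theorem~\cite[Theorem 11.6]{GT} is this statement in the case $\Phi(\cdot,0)=0$. Apply it to the homotopy which runs first through $\sigma\Phi(\cdot,0)$, $0\leq\sigma<1$, and then through $\Phi(\cdot,s)$, $0\leq s\leq1$. In the first stage the only fixed point is $0$. \qed

\section{Two Maps whose Fixed Points Meet the Marginal}\label{secmaps}

In both constructions, functions are taken modulo constants, with the norm $\mathrm{osc}\,v=\sup v-\inf v$.

\subsection{A Map for the Drift}

Let $\Omega$ be a compact piece, and let $\mu=e^{-U}dx$ and $\nu$ be probability measures on $\Omega$, with $U$ bounded. For $\phi\in C(\Omega)$ and $s\in[0,1]$, set $\nu_s=(1-s)\mu+s\nu$ and
\begin{equation}\label{eqpsi}
h_t(y)=\int p_t^{U+\phi,\,sk}(x,y)\,\nu_s(dx),\qquad\Psi(\phi,s)=\log h_T.
\end{equation}
Adding a constant to $\phi$ adds the same constant to $\Psi$, so $\Psi$ acts on $C(\Omega)/\R$. Since $\nu_sP_T^{U+\phi,sk}=h_Te^{-\phi}\mu$, the function $\phi$ is a fixed point of $\Psi(\cdot,s)$ if and only if $\cL_{U+\phi}-sk$ meets $\mu$ from $\nu_s$.

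\subsection{A Map for the Killing Field}\label{subk}

Assume Hypothesis~\ref{hyk}. The function $\chi$ is bounded, since $c_1\chi(x)\int\chi\,dm\leq1$. Let $\mu=fm$, where $f>0$ lies in the domain ${\cal D}(\cL)$ and $k_0:=\cL f/f$ is bounded. Then $(\cL-k_0)f=0$. Replacing $f$ by its version $P_1^{k_0}f$ gives $P_t^{k_0}f=f$ everywhere for all $t$, and~\eqref{eqiu} shows that $f/\chi$ lies between two positive constants.

Let $Y$ be the Doob transform with semigroup $R_tv=f^{-1}P_t^{k_0}(fv)$ and generator ${\cal G}$. It is conservative, and symmetric with respect to the probability measure $\omega$ proportional to $f^2m$. By~\eqref{eqiu}, its densities with respect to $\omega$ satisfy
\begin{equation}\label{eqr}
0<\ell(t)\leq r_t(x,y)\leq\Lambda(t):=C't^{-N},\qquad0<t\leq T.
\end{equation}
Let $\eta$ be the probability measure proportional to $f\nu$, and $\eta_s=(1-s)\omega+s\eta$. For $g\in L^\infty(\omega)$, set $H={\cal G}+g$ and define $\rho_t$ and $\Phi$ by
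\begin{equation}\label{eqphi}
\int_B\rho_t\,d\omega=\mathbb{E}_{\eta_s}\left[e^{\int_0^tg(Y_r)dr};\,Y_t\in B\right],\qquad\Phi(g,s)=\frac{H\rho_T}{\rho_T}.
\end{equation}
By symmetry and the Markov property, $\rho_{t+r}=e^{rH}\rho_t$. Adding a constant to $g$ adds the same constant to $\Phi$, and Lemma~\ref{lmmphi} shows that $\Phi$ acts on $L^\infty(\omega)/\R$. The map is a form of the usual iteration for the inverse potential problem, in which the equation at time $T$ is solved for the coefficient.

At a fixed point, ${\cal G}\rho_T=c\rho_T$ for some constant $c$. Integration against $\omega$ gives $c=0$, and since $r_t>0$ it follows that \emph{$\rho_T$ is constant}. For $s=1$, the measure $\nu P_T^{k_0-g}$ is proportional to $\rho_Tfm$. A fixed point $g$ of $\Phi(\cdot,1)$ therefore gives a generator $\cL-(k_0-g)$ which meets $\mu$ from $\nu$.

\section{Results}\label{secres}

Theorem~\ref{thineq} is the estimate on which the rest depends. Theorem~\ref{thkill} and its corollary concern the killing field. Theorems~\ref{thcpt} and~\ref{thdrift} concern the drift, on a compact piece and on the whole manifold respectively.

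\begin{Th}\label{thineq}
Let $\pi$ be a Radon measure on a locally compact separable metric space. Let $A\leq0$ be a self-adjoint operator on $L^2(\pi)$ such that $e^{tA}$ preserves positivity. Let $0\leq h\in L^2(\pi)$ and $h_t=e^{tA}h$. Then, for every $t>0$ and for each choice of sign,
\begin{equation}\label{eqmain}
\int_{\{h_t>0\}}h_t^2\exp\left\{\pm2t\,\frac{Ah_t}{h_t}\right\}d\pi\leq\int h^2\,d\pi.
\end{equation}
For neither sign can the factor $2$ in the exponent be increased.
\end{Th}

\begin{Th}\label{thkill}
Under Hypothesis~\ref{hyk}, the following are equivalent for a probability measure $\mu$ on $E$.
\begin{itemize}
\item[(a)] For some initial law $\nu$, some $T>0$ and some bounded $k\geq0$, the generator $\cL-k$ meets $\mu$ from $\nu$ at time $T$.
\item[(b)] $\mu=fm$, where $f>0$, $f\in{\cal D}(\cL)$ and $\cL f/f\in L^\infty(m)$.
\item[(c)] $\mu$ is quasi-stationary for $\cL-k$, for some bounded $k\geq0$.
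\item[(d)] For every initial law $\nu$ and every $T>0$, there is a bounded $k\geq0$ such that $\cL-k$ meets $\mu$ from $\nu$ at time $T$.
\end{itemize}
\end{Th}

\begin{Cor}\label{corinv}
Let $D\subset\R^d$ be a bounded connected smooth domain, let $\nu$ be a non-zero finite positive measure on $D$ and let $T>0$. For real $q\in L^\infty(D)$, let $u^q$ solve
\[ \partial_tu=\Delta u-q(x)u,\qquad u(0)=\nu \]
with the homogeneous Dirichlet (respectively Neumann) condition. Then $\{u^q(T):q\in L^\infty(D)\}$ is exactly the set of positive $f\in H^2(D)$ which satisfy the boundary condition and have $\Delta f/f\in L^\infty(D)$.
\end{Cor}

\begin{Th}\label{thcpt}
Let $\Omega$ be a compact piece. Let $\mu=e^{-U}dx$, with $U$ bounded, and $\nu$ be probability measures on $\Omega$. Let $0\leq k\leq\kappa$ and $T>0$. Then there is a $\phi\in C(\Omega)$ such that $\cL_{U+\phi}-k$ meets $\mu$ from $\nu$ at time $T$.
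\end{Th}

\begin{Th}\label{thdrift}
Under Hypothesis~\ref{hyd}, there is a continuous $\phi:M\to\R$ such that, with $V=U+\phi$:
\begin{enumerate}
\item $\cL_V-k$ meets $\mu$ from $\nu$ at time $T$;
\item the diffusion generated by $\cL_V$ does not explode, from any starting point;
\item if $U$ and $k$ are smooth, then $V$ is smooth.
\end{enumerate}
Conversely, if $V$ is locally bounded and $\cL_V-k$ meets a law $\mu$ from any initial law, then $\mu=e^{-U}dx$ with $U-V$ continuous.
\end{Th}

\noindent Since $\nu$ is arbitrary in Theorems~\ref{thkill} and~\ref{thcpt}, they may be applied repeatedly. Any finite list of admissible marginals, at any times, is met by a coefficient which changes only at those times.

\section{Proof of Theorem~\ref{thineq}}

\paragraph{Bounded generators}
Suppose first that $A=Q-I$, where $Q$ is a self-adjoint, positivity preserving contraction, and that $Qh\leq Ch$ for some constant $C$. By~\cite[Lemma 1.4.1]{FOT}, there is a symmetric positive measure $J$ such that $\langle u,Qv\rangle=\iint u(x)v(y)J(dx,dy)$.

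Since $0\leq Q^nh\leq C^nh$, the function $h_t$ vanishes off $\{h>0\}$. On that set, $h_t/h=e^{-t}\sum_n\frac{t^n}{n!}Q^nh/h$ is a smooth curve in $L^\infty$, bounded below by $e^{-t}$. Hence $g=Ah_t/h_t$ is also a smooth curve in $L^\infty$, which justifies the differentiation below. Fix $\sigma\in\{-1,1\}$ and set
\[ w=e^{2\sigma tg},\qquad J_t=h_t(x)h_t(y)J(dx,dy),\qquad S=\iint\left(\sqrt{w(y)}-\sqrt{w(x)}\right)^2dJ_t. \]
Then
\begin{equation}\label{eqder}
\frac{d}{dt}\int h_t^2w\,d\pi=2(1+\sigma)\int h_t^2wg\,d\pi+2\sigma t\int h_t^2w\,\partial_tg\,d\pi.
\end{equation}
Because $Q$ is a contraction, the first integral satisfies
\begin{align}
\int h_t^2wg\,d\pi&=\langle wh_t,Qh_t\rangle-\|\sqrt w\,h_t\|^2\nonumber\\
&\leq\langle wh_t,Qh_t\rangle-\langle\sqrt w\,h_t,Q(\sqrt w\,h_t)\rangle=\frac S2.\label{eqfirst}
\end{align}
For the second, $\partial_t^2h_t=A(gh_t)$ gives $h_t^2\,\partial_tg=h_tQ(gh_t)-gh_tQh_t$. By the symmetry of $J_t$,
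\begin{align}
2\sigma t\int h_t^2w\,\partial_tg\,d\pi&=2\sigma t\iint w(x)(g(y)-g(x))\,dJ_t\nonumber\\
&=-\frac12\iint(w(y)-w(x))(\log w(y)-\log w(x))\,dJ_t\leq-2S.\label{eqsecond}
\end{align}
The last step is the familiar inequality $(a-b)(\log a-\log b)\geq4(\sqrt a-\sqrt b)^2$, obtained by applying Cauchy--Schwarz to $\int_b^ar^{-1/2}dr$. By~\eqref{eqfirst} and~\eqref{eqsecond}, the derivative~\eqref{eqder} is at most $(\sigma-1)S\leq0$. This proves~\eqref{eqmain} in the present case.

\paragraph{The general case}
By Fatou's lemma along an almost everywhere convergent subsequence, the left hand side of~\eqref{eqmain} is lower semicontinuous under $L^2$ convergence of the pair $(h_t,Ah_t)$.

For any $h\geq0$ and $\delta\in(0,1)$, the function $h^\delta=\sum_{n\geq0}\delta^nQ^nh$ satisfies $Qh^\delta\leq\delta^{-1}h^\delta$, and $h^\delta\to h$ in $L^2$ as $\delta\to0$. This removes the condition on $h$. After rescaling time,~\eqref{eqmain} therefore holds for $A_\epsilon=\epsilon^{-1}(e^{\epsilon A}-I)$, where $A$ is as in the theorem. The functions $e^{tz}$ and $ze^{tz}$ are bounded on $(-\infty,0]$, so the spectral theorem gives $e^{tA_\epsilon}h\to h_t$ and $A_\epsilon e^{tA_\epsilon}h\to Ah_t$ in $L^2$ as $\epsilon\to0$. This proves~\eqref{eqmain}.

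\paragraph{Sharpness}
Replace the factor $2$ by $c>2$. With the minus sign, the inequality fails for $A=-I$. With the plus sign, take $A=d^2/dx^2$ on $\R$ and $h=e^{-x^2/(4r)}$. The integrand is a multiple of
\[ \exp\left\{-\frac{x^2}{2(t+r)}+\frac{ctx^2}{4(t+r)^2}\right\}, \]
which is not integrable for small $r$. \qed

\section{Choosing the Killing Field}

The notation is that of Section~\ref{subk}, and norms are taken with respect to $\omega$. The next two lemmas verify the conditions of Lemma~\ref{lmmls}.

\begin{Lmm}\label{lmmphi}
$\Phi$ is continuous from $(L^\infty/\R)\times[0,1]$ to $L^\infty/\R$, maps bounded sets to relatively compact sets, and satisfies $\mathrm{osc}\,\Phi(g,0)\leq\mathrm{osc}\,g$.
\end{Lmm}

\paragraph{Proof}
Let $g$ range over a bounded subset of $L^\infty$ and fix $t\in(0,T]$. By~\eqref{eqr}, $\rho_t$ is uniformly bounded above and away from zero, and $e^{tH}:L^2\to L^\infty$ is uniformly bounded. Both are norm continuous in $(g,s)$, because replacing $g$ by $g'$ changes the weight in~\eqref{eqphi} by a factor between $e^{-t\|g-g'\|_\infty}$ and $e^{t\|g-g'\|_\infty}$. The operator $He^{tH}$ on $L^2$ is also uniformly bounded and norm continuous in $g$. This holds because the resolvent of $H$ is norm continuous, the spectra are uniformly bounded above, and $ze^{tz}\to0$ as $z\to-\infty$. Now
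\begin{equation}\label{eqfac}
H\rho_{T-\epsilon}=e^{TH/4}\left(He^{TH/4}\right)\rho_{T/2-\epsilon},\qquad0\leq\epsilon\leq T/4.
\end{equation}
The case $\epsilon=0$ gives the continuity of $\Phi$.

By~\eqref{eqfac}, $H\rho_{T-\epsilon}$ is bounded in $L^\infty$ uniformly in $(g,s,\epsilon)$. Also $\|e^{\epsilon H}-R_\epsilon\|_{\infty\to\infty}\leq e^{\epsilon\|g\|_\infty}-1$. Hence
\[ \|H\rho_T-R_\epsilon H\rho_{T-\epsilon}\|_\infty\leq C\epsilon. \]
For $\epsilon>0$, the operator $R_\epsilon$ is compact on $L^\infty$, since $R_{\epsilon/2}$ is Hilbert--Schmidt on $L^2$ and bounded from $L^2$ to $L^\infty$. The functions $H\rho_T$ therefore form a totally bounded subset of $L^\infty$. The same argument applies to $\rho_T$, and compactness follows.

For $s=0$, $\rho_t=e^{tH}1$ and $H1=g$. Thus $\Phi(g,0)=e^{TH}g/e^{TH}1$, which lies between $\inf g$ and $\sup g$. \qed

\begin{Lmm}\label{lmmkbd}
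The fixed points of $\Phi(\cdot,s)$ are bounded, uniformly in $s\in[0,1]$.
\end{Lmm}

\paragraph{Proof}
Let $g$ be a fixed point. Then $\rho_T$ is constant, and after adding a constant to $g$ it may be assumed that $\rho_T=1$. Set $\tau=T/2$. The constants $C_i$ below depend only on $T$ and the bounds~\eqref{eqr}.

For $0<r<\tau$, symmetry gives $\|\rho_\tau\|_2^2=\langle\rho_r,\rho_{T-r}\rangle$. As $r\to0$, $\rho_{T-r}=e^{TH/4}\rho_{3T/4-r}$ tends to $1$ in $L^\infty$, while $\int\rho_r\,d\omega\to1$. Hence
\begin{equation}\label{eqhalf}
\|\rho_\tau\|_2=1.
\end{equation}
Let $\lambda$ be the top of the spectrum of $H$. Apply Theorem~\ref{thineq} with $A=H-\lambda$, $h=\rho_\tau$ and $t=\tau$. Here $h_\tau=e^{-\lambda\tau}$ and $Ah_\tau/h_\tau=g-\lambda$, so the two signs give
\begin{equation}\label{eqexp}
\int e^{-Tg}\,d\omega\leq1,\qquad\int e^{Tg}\,d\omega\leq e^{2\lambda T}.
\end{equation}

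\emph{Bounding $\lambda$.} The first inequality gives $\int e^{Tg^-}d\omega\leq2$. Let $\omega(B)>0$. Under $\mathbb{P}_{\eta_s}(\,\cdot\mid Y_\tau\in B)$, the law of $Y_r$ has density at most $\Lambda(r)\Lambda(\tau-r)/\ell(\tau)$. By Jensen's inequality,
\[ \mathbb{E}_{\eta_s}\left[\left.\int_0^\tau g^-(Y_r)\,dr\,\right|Y_\tau\in B\right]\leq\frac1T\int_0^\tau\log\frac{2\Lambda(r)\Lambda(\tau-r)}{\ell(\tau)}\,dr=:C_1<\infty. \]
Jensen's inequality in~\eqref{eqphi} now gives $\int_B\rho_\tau\,d\omega\geq\ell(\tau)e^{-C_1}\omega(B)$, that is, $\rho_\tau\geq\ell(\tau)e^{-C_1}$. Since $e^{\tau H}$ is compact and preserves positivity, $\lambda$ is an eigenvalue with an eigenfunction $\psi\geq0$. Then
\[ \int\psi\,d\omega=\langle\psi,\rho_T\rangle=e^{\lambda\tau}\langle\psi,\rho_\tau\rangle\geq e^{\lambda\tau}\ell(\tau)e^{-C_1}\int\psi\,d\omega. \]
Hence $\lambda\leq C_2$, and~\eqref{eqexp} gives $\int e^{T|g|}d\omega\leq C_3$.

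\emph{Bounding $g$.} By Jensen's inequality, $\mathbb{E}_x|g(Y_r)|\leq T^{-1}\log(C_3\Lambda(r))$ for every $x$. The right hand side is integrable at $r=0$, so there is a $\delta>0$, independent of $g$, with $\sup_x\mathbb{E}_x\int_0^\delta2|g(Y_r)|dr\leq\frac12$. Expanding the exponential and using the Markov property (Khas'minskii's argument) gives
\[ \sup_x\mathbb{E}_x\left[e^{2\int_0^t|g(Y_r)|dr}\right]\leq2^{\lceil t/\delta\rceil}. \]
By Cauchy--Schwarz, $\|e^{tH}\|_{2\to\infty}^2\leq2^{\lceil t/\delta\rceil}\Lambda(t)$. Moreover $\|He^{TH/4}\|_{2\to2}\leq\sup_{z\leq C_2}|z|e^{Tz/4}$. Since $g=H\rho_T$, Equations~\eqref{eqfac} and~\eqref{eqhalf} give $\|g\|_\infty\leq C_4$. \qed

\paragraph{Proof of Theorem~\ref{thkill}}
Assume (b). By Lemmas~\ref{lmmls},~\ref{lmmphi} and~\ref{lmmkbd}, $\Phi(\cdot,1)$ has a fixed point $g$, so $\cL-(k_0-g)$ meets $\mu$ from $\nu$. Adding a constant makes the killing field non-negative, which proves (d). Similarly, $(\cL-k_0)f=0$ gives (c). Each of (c) and (d) implies (a).

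Assume (a), and let $u_t$ be the density of $\nu P_t^k$ with respect to $m$. By~\eqref{eqiu}, $u_t$ lies between two positive multiples of $\chi$. In particular $u_{T/3}\in L^2(m)$. Hence $u_T\in{\cal D}(\cL)$ and $(\cL-k)u_T=P_{T/3}^kv$, where $v=(\cL-k)P_{T/3}^ku_{T/3}\in L^2(m)$. By~\eqref{eqiu} again, $|P_{T/3}^kv|$ is at most a multiple of $\chi$. Thus $\cL u_T/u_T$ is bounded, which is (b). \qed

\paragraph{Proof of Corollary~\ref{corinv}}
Apply Theorem~\ref{thkill} to absorbed or reflected Brownian motion. Adding a constant to $q$ multiplies $u^q(T)$ by an arbitrary positive factor, so the total masses of $\nu$ and $f$ and the sign of $q$ play no role. \qed

\section{Choosing the Drift on a Compact Piece}

Both lemmas of this section are stated so that they also serve for the passage to the whole manifold. The first is the a priori estimate.

\begin{Lmm}\label{lmmdbd}
In the setting of Theorem~\ref{thcpt}, suppose that $\phi\in C(\Omega)$ and that $\cL_{U+\phi}-k$ meets $\mu$ from $\nu$ at time $T$. Add a constant to $\phi$ so that $\int e^\phi d\nu=1$. Then:
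\begin{enumerate}
\item $\int e^\phi d\mu\leq e^{\kappa T}$.
\item Let $K\subset O\subset\Omega$ be as in Section~\ref{secdef}. If $\max_K\phi\geq-b$, then $\|\phi\|_{C^\gamma(K)}\leq C$, where $C$ and $\gamma>0$ depend only on $K,O,T,\kappa,b$ and $\sup_O|U|$.
\end{enumerate}
\end{Lmm}

\paragraph{Proof}
Let $A=\cL_{U+\phi}-k$ and $\pi=e^{-\phi}\mu$. Let $p_t$ be the kernel of $e^{tA}$ and $h_t=\int p_t(x,\cdot)\nu(dx)$. By assumption $h_T=\alpha e^\phi$, and this holds everywhere by continuity. The reflected diffusion is conservative, so $\alpha\geq e^{-\kappa T}$. By symmetry and the Chapman--Kolmogorov equation,
\begin{equation}\label{eqck}
\int h_{T/2}^2\,d\pi=\iint p_T(x,y)\,\nu(dx)\nu(dy)=\int h_T\,d\nu=\alpha.
\end{equation}
Set $g=Ah_T/h_T$. Theorem~\ref{thineq}, with $h=h_{T/2}$ and $t=T/2$, gives
\begin{equation}\label{eqkey}
\int e^{\phi\pm Tg}\,d\mu\leq\frac1\alpha\leq e^{\kappa T}.
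\end{equation}
Averaging over the two signs proves Part 1.

Since $h_T\in{\cal D}(A)$ is bounded away from zero, $\phi\in H^1(\mu)$. Using $\nabla h_T\,d\pi=\alpha\nabla\phi\,d\mu$ and $h_T\,d\pi=\alpha\,d\mu$, the weak form of $Ah_T=gh_T$ becomes
\[ \int\nabla\phi\cdot\nabla\zeta\,d\mu=-\int(g+k)\zeta\,d\mu,\qquad\zeta\in H^1(\mu). \]
That is, $\cL_U\phi=g+k$. The operator here is determined by the target alone.

Let $F=(\phi+T|g|)^+$. By~\eqref{eqkey}, $\int e^Fd\mu\leq1+2e^{\kappa T}$, which bounds $F$ in $L^{d+1}(O)$. Furthermore,
\[ \phi^+\leq F,\qquad|g+k|\leq\frac{|\phi|}T+\frac FT+\kappa. \]
Write $g+k=\vartheta\,(|\phi|/T+F/T+\kappa)$, with $\vartheta$ measurable and $|\vartheta|\leq1$. Then $\phi$ solves the linear equation
\begin{equation}\label{eqlin}
\cL_U\phi=a\phi+G,\qquad a=\frac{\vartheta\,\mathrm{sgn}\,\phi}{T},\qquad G=\vartheta\left(\frac FT+\kappa\right),
\end{equation}
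in which $|a|\leq1/T$ and $G$ is bounded in $L^{d+1}(O)$.

Choose connected, relatively open sets $O_1,O_2$ with $K\subset O_1$, $\overline{O}_1\subset O_2$ and $\overline{O}_2\subset O$. If $K=\Omega$, all these sets equal $\Omega$. Since $\phi^+\leq F$, estimate~\eqref{eqe1} gives $\phi\leq C_1$ on $O_2$. The function $v=C_1-\phi$ is non-negative there, solves $\cL_Uv=av-aC_1-G$ and has $\min_Kv\leq C_1+b$. By~\eqref{eqe2}, $v\leq C_2$ on $O_1$. Thus $|\phi|$ is bounded on $O_1$, and~\eqref{eqe3} applied to~\eqref{eqlin} proves Part 2. \qed

\begin{Lmm}\label{lmmconv}
Let $\Omega_n$ be compact pieces which either all equal $\Omega$, or have interiors increasing to $\Omega=M$. Let $U$ be locally bounded on $\Omega$. Let $\phi_n\in C(\Omega_n)$ converge to $\phi$ uniformly on compact subsets of $\Omega$, and let $s_n\to s$ in $[0,1]$. Let $P_t^n$ be the semigroup of $\cL_{U+\phi_n}-s_nk$ on $\Omega_n$. Then, for $u\in C_c(\Omega)$,
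\[ P_T^nu\to P_T^{U+\phi,\,sk}u\qquad\mbox{uniformly on compact subsets of }\Omega. \]
\end{Lmm}

\paragraph{Proof}
Set $w_n(t)=P_t^nu$, $\pi_n=e^{-U-\phi_n}dx$ on $\Omega_n$, and $\pi=e^{-U-\phi}dx$. Then $|w_n|\leq\|u\|_\infty$ and, for large $n$,
\[ \int w_n(t)^2d\pi_n+2\int_0^t\!\!\int|\nabla w_n|^2d\pi_n\,dr\leq\int u^2d\pi_n\leq C. \]
By this bound and the parabolic estimates, every subsequence has a further subsequence along which $w_n\to w$ locally uniformly on $(0,\infty)\times\Omega$, and $\nabla w_n\to\nabla w$ weakly in $L^2((0,t)\times K)$ for all $t$ and all compact $K$. By lower semicontinuity, $w\in L^2((0,t);H^1(\pi))$.

Let $\xi\in C_c^1([0,\infty))$ and let $\zeta$ be Lipschitz with compact support in $\Omega$. Passing to the limit in the weak equation for $w_n$ gives
\[ \int_0^\infty\!\!\int\left(-\xi'w\zeta+\xi\,\nabla w\cdot\nabla\zeta+\xi\,skw\zeta\right)d\pi\,dt=\xi(0)\int u\zeta\,d\pi. \]
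Such $\zeta$ are dense in $H^1(\pi)$; this is where completeness is used. Thus $w$ is a variational solution of the Cauchy problem with initial value $u$. By the energy identity this solution is unique~\cite[Chapter 3]{LM}, so $w(t)=P_t^{U+\phi,sk}u$. Both sides are continuous, so they agree everywhere. \qed

\paragraph{Proof of Theorem~\ref{thcpt}}
Apply Lemma~\ref{lmmls} to the map $\Psi$ of~\eqref{eqpsi} on $C(\Omega)/\R$.

For $\phi$ in a bounded set, the parabolic estimates show that $h_T$ is bounded away from zero and bounded in a H\"older norm. Hence $\Psi$ maps bounded sets to relatively compact sets.

Suppose $(\phi_n,s_n)\to(\phi,s)$, with corresponding functions $h_T^n$ and $h_T$. For $u\in C(\Omega)$, Lemma~\ref{lmmconv} gives
\[ \int uh_T^ne^{-\phi_n}d\mu=\int P_T^nu\,d\nu_{s_n}\longrightarrow\int P_T^{U+\phi,sk}u\,d\nu_s=\int uh_Te^{-\phi}d\mu. \]
So $h_T$ is the only uniform limit point of $h_T^n$, and $\Psi$ is continuous.

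For $s=0$, $h_T=P_T^{U+\phi,0}e^\phi$ is an average of $e^\phi$, so $\mathrm{osc}\,\Psi(\phi,0)\leq\mathrm{osc}\,\phi$.

Finally, let $\phi$ be a fixed point of $\Psi(\cdot,s)$, normalised by $\int e^\phi d\nu_s=1$. Then $\max_\Omega\phi\geq0$. Lemma~\ref{lmmdbd}, applied to $\nu_s$ and $sk$ with $K=O=\Omega$ and $b=0$, bounds $\phi$ independently of $s$. Therefore $\Psi(\cdot,1)$ has a fixed point. \qed

\section{Proof of Theorem~\ref{thdrift}}

\paragraph{Meeting the marginal}
Let $\Omega_n$ be compact pieces containing $K_0$ whose interiors increase to $M$. If $M$ is compact, take $\Omega_n=M$. Set $\mu_n=\mu(\cdot\mid\Omega_n)$ and $\nu_n=\nu(\cdot\mid\Omega_n)$. The potential of $\mu_n$ differs from $U$ by a constant which tends to $0$. Let $P_t^n$ denote the semigroup of $\cL_{U+\phi_n}-k$ on $\Omega_n$, where $\phi_n\in C(\Omega_n)$ is given by Theorem~\ref{thcpt}, so that
\begin{equation}\label{eqn}
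\nu_nP_T^n=\alpha_n\mu_n,\qquad e^{-\kappa T}\leq\alpha_n\leq1,\qquad\int e^{\phi_n}d\nu_n=1.
\end{equation}
Fix $\theta'$ with $\theta e^{\kappa T}<\theta'<1$. By Part 3 of Hypothesis~\ref{hyd} and Part 1 of Lemma~\ref{lmmdbd}, for large $n$,
\[ \int_{\Omega_n\setminus K_0}e^{\phi_n}d\nu_n\leq\theta\,\frac{\mu(\Omega_n)}{\nu(\Omega_n)}\int e^{\phi_n}d\mu_n\leq\theta'. \]
Hence $\max_{K_0}\phi_n\geq\log(1-\theta')$. Part 2 of Lemma~\ref{lmmdbd} now bounds a H\"older norm of $\phi_n$ on any given compact $K\supset K_0$, uniformly for large $n$. Along a subsequence, $\phi_n\to\phi$ locally uniformly and $\alpha_n\to\alpha\geq e^{-\kappa T}$.

Set $V=U+\phi$. For $u\in C_c(M)$, Lemma~\ref{lmmconv} and bounded convergence give
\[ \int P_T^{V,k}u\,d\nu=\lim_n\int P_T^nu\,d\nu_n=\lim_n\alpha_n\int u\,d\mu_n=\alpha\int u\,d\mu. \]
Thus $\cL_V-k$ meets $\mu$ from $\nu$.

\paragraph{Absence of explosion}
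Let $\widetilde P_t^n$ be the conservative semigroup of $\cL_{U+\phi_n}$ on $\Omega_n$. By~\eqref{eqn}, $\nu_n\widetilde P_T^n\leq e^{\kappa T}\mu_n$. For $u\in C_c(M)$ with $0\leq u\leq1$, it follows that
\[ \int\widetilde P_T^nu\,d\nu_n\geq1-e^{\kappa T}\int(1-u)\,d\mu_n. \]
Let $n\to\infty$, using Lemma~\ref{lmmconv} with $s_n=0$, and then let $u\uparrow1$. This gives $\int P_T^{V,0}1\,d\nu=1$. The non-negative solution $1-P_t^{V,0}1$ therefore vanishes at some point at time $T$. By Harnack's inequality it vanishes identically for $t<T$, and by the semigroup property it vanishes for all $t$.

\paragraph{The converse}
For any locally bounded $V$ and any initial law $\nu$, set $h_t=\int p_t^{V,k}(x,\cdot)\nu(dx)$. By the parabolic estimates, $h_T$ is continuous and strictly positive. The converse statement follows, since $\nu P_T^{V,k}=h_Te^{-V}dx$.

\paragraph{Smoothness}
For the $V$ constructed above, continuity gives $h_T=\alpha e^\phi$ everywhere. Fatou's lemma and~\eqref{eqn} give $\int e^\phi d\nu\leq1$, so $h_{T/2}\in L^2(e^{-V}dx)$ as in~\eqref{eqck}. With $A=\cL_V-k$, the functions $v_j=A^jh_T$, $j\geq0$, are therefore well defined and satisfy
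\begin{equation}\label{eqboot}
\mathrm{div}(e^{-V}\nabla v_j)=e^{-V}(v_{j+1}+kv_j),\qquad V=U+\log(v_0/\alpha).
\end{equation}
Fix a relatively compact ball $B$. Each $v_j$ is the value at time $T$ of the solution $A^jh_t$, $t>T/2$, so all the $v_j$ lie in $C^\gamma(B)$ for some $\gamma\in(0,1)$. Suppose that $U$ and $k$ are smooth and that all the $v_j$ lie in $C_{loc}^{i,\gamma}(B)$. Then so does $V$. Schauder regularity for equations in divergence form~\cite[Sections 6.4 and 8.11]{GT}, applied to~\eqref{eqboot}, puts all the $v_j$ in $C_{loc}^{i+1,\gamma}(B)$. By induction, $V$ is smooth. \qed

\section{Conclusion and Further Study}

The articles~\cite{EHJT,N1,N2} meet a marginal on the line by choosing the clock. It has been shown here that, with the diffusion coefficient fixed and in any dimension, either a gradient drift or a killing field is enough, and the attainable laws have been identified exactly.

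Only existence has been proved. Uniqueness is not claimed, and the continuation argument does not show that the iterates of $\Psi$ or $\Phi$ converge. It also remains open whether Part 3 of Hypothesis~\ref{hyd} can be dropped on a non-compact manifold. That condition is used once, to prevent the mass of $e^{\phi_n}\nu_n$ from escaping to infinity. Finally, symmetry enters both Theorem~\ref{thineq} and the identities~\eqref{eqhalf} and~\eqref{eqck}, so a different estimate would be needed for degenerate non-reversible processes such as the kinetic Langevin equation.

\end{document}
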